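\documentclass[11pt]{article}
\usepackage[top=2cm,bottom=2cm,left=2.5cm,right=1.5cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\CT}{\operatorname{CT}}
\begin{document}

\begin{center}
{\Large\bf Superintegrability in $\beta$-deformed non-Gaussian matrix models\\[2mm] from $W$-operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the formula for Jack averages in the Gaussian $\beta$-ensemble to potentials of arbitrarily high degree. The models have the Uglov measure of rank $s$ and the potential $x^s/s-u\log|x|$ or $x^{2s}/2s-gx^s/s$. For every number of eigenvalues we evaluate the averages of Uglov polynomials, a complete set of bilinear averages and the normalization constant. The Gaussian ensemble is the case $s=1$ of the second family. The first family gives a proof of the conjecture of Mishnyakov and Myakutin, and at $\beta=1$ of the bilinear formula observed by Chan, Mishnyakov, Popolitov and Tsybikov. We also build $W$-representations of both families from spin Calogero Hamiltonians.
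\end{abstract}

\section{Introduction}

A matrix model is called \emph{superintegrable} if there is a basis of symmetric functions whose averages are given in closed form by the same functions at special points; see \cite{summary} for a review. The basic deformed example is the Gaussian $\beta$-ensemble, with density $|\Delta(x)|^{2\beta}\prod_i e^{-x_i^2/2}$ and $\Delta(x)=\prod_{i<j}(x_i-x_j)$. Its basis consists of Jack polynomials, and
\begin{equation}\label{jack}
\langle J_R\rangle=J_R\{p_k=\delta_{k,2}/\beta\}\prod_{(i,j)\in R}\bigl(\beta(N-i+1)+j-1\bigr).
\end{equation}
Rows $i$ and columns $j$ are counted from 1. Mishnyakov and Oreshina \cite{MO} derived this formula from the action of a $W$-operator on Jack polynomials; see also \cite{WZZZ,BKS}. It is equivalent to a conjecture of Goulden and Jackson first proved by Okounkov \cite{Ok}. Its $(q,t)$-version and the analogues for other classical $q$-weights are now proved as well \cite{ByF,CM,LWYZ}.

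Among the questions raised in \cite{MO} is what happens for non-Gaussian potentials, where the answer depends on the contour. At $\beta=1$ the monomial potential on star-shaped contours was solved in \cite{CHPS}. The ``exotic'' values of $N$, for which the partition function vanishes, were treated in \cite{BP,Pop}. To our knowledge two further statements have remained conjectures. Mishnyakov and Myakutin \cite{MM} proposed a $\beta$-deformation of the monomial model, with averages expressed through Uglov polynomials $U_R$. Chan, Mishnyakov, Popolitov and Tsybikov \cite{CMPT} observed at $\beta=1$ a monomial version of the Gaussian bilinear formula \cite{bilinear}. It involves an unexplained permutation of diagrams. They left open its proof, its $\beta$-deformation and its extension to nontrivial cores and exotic $N$.

We prove one formula that contains \eqref{jack} and settles these questions. For the measure $\Delta(x)^2|\Delta(x^s)|^{2(\beta-1)/s}$ and two families of potentials, of degrees $s$ and $2s$, the unnormalized average $I$ satisfies
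\begin{equation}\label{intro}
I\bigl[U_R\,K_Q^\tau\bigr]=\cN\,\xi_R\,\|U_Q\|^2\,U_{R/Q}\{p^*\}.
\end{equation}
Here $\xi_R$ is a product over some diagonals of $R$, the point $p^*$ is read off from the potential, $\cN$ is a product of Gamma functions, and the $K_Q^\tau$ form an explicit basis of symmetric polynomials. One of them is a constant, so \eqref{intro} includes the averages of $U_R$ alone. The following table lists the main special cases.

\begin{center}
\begin{tabular}{lll}
potential & restriction & content of \eqref{intro}\\ \hline
degree $2s$ & $s=1$, linear averages & formula \eqref{jack}\\
degree $2s$ & $s\ge2$ & non-Gaussian extension of \eqref{jack}\\
degree $s$ & linear averages, non-exotic $N$ & conjecture of \cite{MM}\\
degree $s$ & $\beta=1$, trivial cores & conjecture of \cite{CMPT}
\end{tabular}
\end{center}

The idea is to regard the residue of an exponent modulo $s$ as a spin. Uglov \cite{Ug} did this for the unit circle. We show that a star-shaped contour pairs the spins through an involution $\tau$. Once $\tau$ is removed, the non-Gaussian integral becomes a \emph{Gaussian} integral for a root system. The root system is $A_{N-1}$ in degree $2s$. In degree $s$ it is $B_N$, and the spin of each variable determines its parity. The lowering $W$-operator is then a Dunkl Laplacian.

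The tools on the Calogero side are not new. The relation between $U_R$ and nonsymmetric Jack polynomials is due to Takemura and Uglov \cite{TU,Ug}. Gaussian norms of the latter were found by Baker and Forrester \cite{BF} and, for mixed parity, by Dunkl \cite{Du98}; see also \cite{Ta}. We rederive both in the form we need. The idea of obtaining $W$-operators as commutators with Hamiltonians is taken from \cite{MO,WLZZ}.

Section \ref{s2} introduces the contours and shows the mechanism at $\beta=1$. In Section \ref{s3} we state the theorem and deduce it from two properties of the $W$-operator. These properties are proved in Section \ref{s4}. Section \ref{s5} lists what remains open.

\section{Undeformed models}\label{s2}

Fix $s\ge1$ and put $\omega=e^{2\pi i/s}$, $z=x^s$. All congruences are modulo $s$. We consider two families of weights and contours:
\begin{align*}
\text{(L)}\quad & w(x)=|x|^u e^{-x^s/s}, && C=\frac1s\sum_{j=0}^{s-1}\omega^{-ja}\,[0,\omega^j\infty), && a\in\{1,\dots,s\},\ u>-1;\\
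\text{(H)}\quad & w(x)=e^{-x^{2s}/2s+gx^s/s}, && C=\frac1s\sum_{j=0}^{2s-1}(-1)^j\,[0,e^{i\pi j/s}\infty), && g\in\mathbb R .
\end{align*}
In case (H) we set $a=s$. These are the contours of \cite{CHPS}. For $s=1$ the contour (H) is the real line.

Write an exponent as $k=sm+c$ with $0\le c<s$, and call $c$ its \emph{colour}. Let $\bar c$ be the colour of $a-1-c$. Put $\eps(c)=0$ for $c<a$ and $\eps(c)=1$ for $c\ge a$, so that $c+\bar c=a-1+s\eps(c)$ and $\eps(\bar c)=\eps(c)$. Define a linear involution by
\begin{equation}
\tau\,x^{sm+c}=x^{sm+\bar c}.
\end{equation}
The sum over rays kills $x^kf(x^s)$ unless $k+1\equiv a$. Changing the variable to $z$ in the surviving terms gives, for any $f$ for which the integrals converge,
\begin{equation}\label{onebody}
\int_C x^c\,(\tau x^{c'})\,f(x^s)\,w(x)\,dx=\frac{\delta_{cc'}}{s}\int f(z)\,\mu_{\eps(c)}(z)\,dz,
\end{equation}
where
\[
\text{(L)}\quad \mu_\eps=z^{\alpha+\eps}e^{-z/s}\ \text{ on }(0,\infty),\quad \alpha=\frac{a+u}{s}-1;
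\qquad\quad
\text{(H)}\quad \mu_0=e^{-z^2/2s+gz/s}\ \text{ on }\mathbb R .
\]
In case (H) the even rays give $z>0$ and the odd rays give $z<0$. The labels refer to the Laguerre and Hermite weights that have appeared.

The undeformed model is the integral of $\Delta(x)^2\prod_iw(x_i)$ over $C^N$. There are three known approaches to models of this kind.
\begin{itemize}
\item \emph{Determinants.} A Schur average is a determinant of moments, and it splits into $s$ blocks, one for each colour \cite{CHPS,BP}. The deformed measure couples different colours, and the splitting is lost.
\item \emph{Virasoro constraints.} They determine the Gaussian model and lead to its $W$-operator \cite{MO}. For the Uglov measure they were studied in \cite{KK,MM}, where they did not lead to the averages.
\item \emph{Roots of unity.} The Uglov measure is a limit of the $(q,t)$-measure \cite{Kim,IOY}. Limits of the $(q,t)$ Gaussian and Wishart--Laguerre models are discussed in \cite{MM} in support of the conjecture, and the shape of the linear averages can be anticipated in this way.
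\end{itemize}

Our argument uses instead the operator
\[
\text{(L)}\quad W_-=s\bigl(z\partial_z^2+(1+\alpha+\eps(c))\partial_z\bigr),
\qquad
\text{(H)}\quad W_-=\tfrac s2\,\partial_z^2+g\,\partial_z ,
\]
acting on the factor $f$ of $x^cf(z)$. The polynomials $e^{-W_-}z^m$ are the monic Laguerre or Hermite polynomials for $\mu_\eps$. Hence $\pi_k=e^{-W_-}x^k$ satisfy $\int_C\pi_k\,(\tau\pi_l)\,w\,dx=\delta_{kl}\nu_k$, where $\nu_{sm+c}=\gamma_{\eps(c)}(m+1)$ and
\begin{equation}\label{gamma}
\text{(L)}\quad \gamma_\eps(y)=s^{2y+\alpha+\eps-2}\,\Gamma(y)\,\Gamma(y+\alpha+\eps),
\qquad
\text{(H)}\quad \gamma_0(y)=\sqrt{2\pi}\,e^{g^2/2s}\,s^{y-3/2}\,\Gamma(y).
\end{equation}
In case (L), for instance, the ratio $\nu_k/\nu_{k-1}$ has a factor $k$ if $k\equiv0$, a factor $k+u$ if $k\equiv a$, and no other factors. Moreover $W_-x^k=\frac1s(\nu_k/\nu_{k-s})x^{k-s}$ for $k\ge s$.

Now let $W_-$ act in each of $N$ variables on $\Delta S_R=\det(x_j^{R_i+N-i})$. It removes a border strip of length $s$. The weight is a product over the boxes of the strip with $N+j-i\equiv0$ or $a$, which is the origin of the product over diagonals. The Slater determinants of the $\pi_k$ are orthogonal after $\tau$ is applied to one of them, which is the origin of the permutation in \cite{CMPT}. Both facts survive the deformation, although the determinants do not.

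\section{$\beta$-deformation}\label{s3}

Let $\beta\ge1$ and $\kappa=(\beta-1)/s$. For a symmetric polynomial $f$ put
\begin{equation}\label{model}
I[f]=\frac1{N!}\int_{C^N}f(x)\,\Delta(x)^2\prod_{i<j}|x_i^s-x_j^s|^{2\kappa}\prod_{i=1}^Nw(x_i)\,dx_i .
\end{equation}
The Uglov polynomial $U_R$ is the limit of the monic Macdonald polynomial $M_R$ at $q=\omega e^{\hbar}$, $t=\omega e^{\beta\hbar}$, $\hbar\to0$ \cite{Ug}. By \cite[VI.6--7]{Mac}, the monomial coefficients of $M_R$ are sums of products of factors $\bigl[(1-q^{A+1}t^L)/(1-q^At^{L+1})\bigr]^{\pm1}$, where $A$ and $L$ are the arm and leg of a box in a subdiagram of $R$. The bracket tends to $(A+1+\beta L)/(A+\beta L+\beta)$ if $s$ divides the hook length $A+L+1$, and to $1$ otherwise.

So the limit exists, is rational in $\beta$ and has no poles for $\operatorname{Re}\beta>0$. It equals $S_R$ plus Schur functions lower in the dominance order. It is $J_R$ for $s=1$ and $S_R$ for $\beta=1$. For example, for $s=2$,
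\[
U_{[1,1]}=\frac{p_1^2-p_2}{2},\qquad
U_{[2]}=\frac{p_1^2+\beta p_2}{1+\beta},\qquad
U_{[2,2]}=\frac{p_1^4-4p_1p_3+3\beta p_2^2+3(1-\beta)p_4}{6(1+\beta)} .
\]
Skew functions are defined by $U_R\{p+p'\}=\sum_{Q\subset R}U_{R/Q}\{p\}U_Q\{p'\}$. The skew Cauchy identity for Macdonald polynomials becomes
\begin{equation}\label{cauchy}
\exp\Bigl(\sum_k\beta_k\frac{p_k\bar p_k}{k}\Bigr)\frac{U_Q\{p\}}{\|U_Q\|^2}
=\sum_{R\supset Q}U_{R/Q}\{\bar p\}\frac{U_R\{p\}}{\|U_R\|^2},
\qquad
\|U_R\|^2=\prod_{\substack{\square\in R\\ s\,\mid\,A+L+1}}\frac{A+1+\beta L}{A+\beta L+\beta},
\end{equation}
with $\beta_k=\beta$ for $k\equiv0$ and $\beta_k=1$ otherwise.

The answer is written in terms of the following data:
\begin{equation}\label{data}
\begin{aligned}
\text{(L)}\quad &\xi_R=\prod_{\substack{(i,j)\in R\\ N+j-i\equiv0}}\bigl(\beta(N-i+1)+j-1\bigr)
\prod_{\substack{(i,j)\in R\\ N+j-i\equiv a}}\bigl(\beta(N-i)+j+u\bigr),
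&& p_k^*=\frac{\delta_{k,s}}{\beta};\\
\text{(H)}\quad &\xi_R=\prod_{\substack{(i,j)\in R\\ N+j-i\equiv0}}\bigl(\beta(N-i+1)+j-1\bigr),
&& p_k^*=\frac{\delta_{k,2s}+g\delta_{k,s}}{\beta}.
\end{aligned}
\end{equation}
Let $\tau$ act in every variable, and write $f^\tau=\Delta^{-1}\tau(\Delta f)$ for symmetric $f$. Put
\begin{equation}\label{KN}
K_Q=\sum_{P\subset Q}\frac{\xi_Q}{\xi_P}\,U_{Q/P}\{-p^*\}\,U_P,
\qquad
\cN=\prod_{k=0}^{N-1}\frac{\Gamma(b_k+\kappa)}{\Gamma(b_k)\Gamma(1+\kappa)}\,\gamma_{\eps(k\bmod s)}(b_k),
\end{equation}
where $b_k=\lfloor k/s\rfloor+1+\kappa k$. Finally, let $r\in\{0,\dots,s-1\}$ be the residue of $N$. Let $\rho$ be the rectangle $[(a-r)^r]$ if $r\le a$ and $[(s-r)^{r-a}]$ if $r>a$. It is empty exactly when $N\equiv0$ or $N\equiv a$. At $\beta=1$ this rectangle appears in \cite{BP}.

\medskip\noindent\textbf{Theorem.} \emph{In both families, for all $s,N\ge1$, all real $\beta\ge1$ and all diagrams $R,Q$ with at most $N$ rows,}
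\begin{align}
I\bigl[U_RK_Q^\tau\bigr]&=\cN\,\xi_R\,\|U_Q\|^2\,U_{R/Q}\{p^*\},\label{main}\\
I\bigl[K_RK_Q^\tau\bigr]&=\cN\,\xi_R\,\|U_R\|^2\,\delta_{RQ}.\label{orth}
\end{align}
\emph{Moreover $I[S_\rho]=\pm\cN$, with the sign defined by $\tau\Delta=\pm\Delta S_\rho$, and}
\begin{equation}\label{linear}
\langle U_R\rangle:=\frac{I[U_R]}{I[S_\rho]}=\xi_R\,U_{R/\rho}\{p^*\}.
\end{equation}

For $0<\beta<1$ these formulas give the analytic continuation of \eqref{model}. When $s=1$ the integral itself is holomorphic for $\operatorname{Re}\beta>0$, so the whole range of \eqref{jack} is covered.

To prove the theorem we pass to the antisymmetric polynomials $\Phi_R=\Delta U_R$. Any polynomial can be written uniquely as $F=\sum_{\mathbf c}x^{\mathbf c}F_{\mathbf c}(z)$, where $\mathbf c=(c_1,\dots,c_N)$ runs over colour vectors. By \eqref{onebody},
\begin{equation}\label{form}
(F,G)_w:=\frac1{N!}\int_{C^N}F\,(\tau G)\,|\Delta(z)|^{2\kappa}\prod_iw(x_i)\,dx_i
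=\frac1{N!\,s^N}\sum_{\mathbf c}\int F_{\mathbf c}G_{\mathbf c}\,|\Delta(z)|^{2\kappa}\prod_i\mu_{\eps(c_i)}(z_i)\,dz_i .
\end{equation}
This is a positive scalar product, although the measure in \eqref{model} is in general complex. By definition $I[f\,h^\tau]=(\Delta f,\Delta h)_w$.

Let $\phi=\sum_k\beta_kp_k^*p_k/k$. This is $p_s/s$ in case (L) and $p_{2s}/2s+gp_s/s$ in case (H). In Section \ref{s4} we construct a degree-lowering operator $W_-$ on antisymmetric polynomials such that the form $\{F,G\}=(e^{-W_-}F,e^{-W_-}G)_w$ satisfies
\begin{align}
\{W_-F,G\}&=\{F,\phi\,G\},\label{A}\\
\{\Phi_R,\Phi_Q\}&=\cN\,\xi_R\,\|U_R\|^2\,\delta_{RQ}.\label{B}
\end{align}

These two properties determine the action of $W_-$ on Uglov polynomials. The coefficient of $\Phi_Q$ in $e^{\pm W_-}\Phi_R$ is $\{\Phi_R,e^{\pm\phi}\Phi_Q\}/\{\Phi_Q,\Phi_Q\}$. Expanding $e^{\pm\phi}U_Q$ by \eqref{cauchy} at $\bar p=\pm p^*$, we find
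\begin{equation}\label{action}
e^{\pm W_-}\Phi_R=\sum_{Q\subset R}\frac{\xi_R}{\xi_Q}\,U_{R/Q}\{\pm p^*\}\,\Phi_Q .
\end{equation}
In particular $\Delta K_Q=e^{-W_-}\Phi_Q$, so \eqref{orth} is the same as \eqref{B}. Next,
\[
I[U_RK_Q^\tau]=(\Phi_R,e^{-W_-}\Phi_Q)_w=\{e^{W_-}\Phi_R,\Phi_Q\},
\]
and \eqref{main} follows from \eqref{action} and \eqref{B}.

It remains to find the constant among the $K_Q^\tau$. The exponents of $\Delta$ are $0,\dots,N-1$. The involution preserves each complete block $\{sm,\dots,sm+s-1\}$. It sends the colours $\{0,\dots,r-1\}$ of the incomplete block to $\{a-r,\dots,a-1\}$ if $r\le a$, and to $\{0,\dots,a-1\}\cup\{s+a-r,\dots,s-1\}$ if $r>a$. Hence $\tau\Delta=\pm\Delta S_\rho$.

All hooks of $\rho$ and of its subdiagrams are shorter than $s$. Therefore $U_\rho=S_\rho$ and $\|U_\rho\|=1$. By the Jacobi--Trudi formula $S_\rho$ does not contain $p_k$ with $k\ge s$, so $U_{\rho/P}\{\pm p^*\}=\delta_{\rho P}$. Thus $K_\rho=S_\rho$ and $K_\rho^\tau=\pm1$. On the boxes of $\rho$ the residue of $N+j-i$ lies strictly between $0$ and $a$, or strictly between $a$ and $s$, so $\xi_\rho=1$. Setting $Q=\rho$ in \eqref{main} gives $I[S_\rho]=\pm\cN$ and \eqref{linear}. This proves the theorem, given \eqref{A} and \eqref{B}.

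Let us compare with the statements quoted in the Introduction.
\begin{itemize}
\item In case (H) with $s=1$ and $g=0$, formula \eqref{linear} is \eqref{jack}.
\item In case (L) with $u=0$ and $N\equiv0$ or $a$, it reads $\langle U_R\rangle=\xi_R\,\beta^{-|R|/s}U_R\{\delta_{k,s}\}$. This is the conjecture of \cite{MM}. The residues in their brackets are read with $\beta\equiv1$, as in their limiting procedure.
\item At $\beta=1$ we have $S_Q^\tau=\pm S_{\tau Q}$. The diagram $\tau Q$ is obtained by applying $\tau$ to the exponents $Q_i+N-i$ and sorting them, and the sign is that of the sorting permutation. Since $\tau$ commutes with $W_-$, also $K_Q^\tau=\pm K_{\tau Q}$. In case (L) this gives
\[
\langle S_RK_Q\rangle=\pm\,\xi_R\,S_{R/\tau Q}\{\delta_{k,s}\},\qquad
\langle K_RK_Q\rangle=\pm\,\xi_R\,\delta_{R,\tau Q}.
\]
For trivial cores $\tau$ permutes the components of the $s$-quotient, and up to normalization and sign conventions these are the formulas of \cite{CMPT}. Here they hold for all cores and all $N$.
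\end{itemize}
The last statement may seem to conflict with the non-factorized value $-\frac19(N^2+10N+33)\,\xi_{[7,2]}$ listed in \cite{CMPT} for the square of $K_{[7,2]}$ at $s=3$, $a=1$, $N\equiv0$. With definition \eqref{KN} one has $S_{[7,2]}=K_{[7,2]}+\frac13(N+4)(N+6)K_{[4,2]}$. Then \eqref{orth} gives exactly that value for $\langle S_{[7,2]}^2\rangle$, and the extra factor disappears once the lower term is subtracted.

As an example with $\beta\ne1$, take the quartic potential $x^4/4-gx^2/2$, that is (H) with $s=2$, and $N=2$. Then $U_{[2,2]}=z_1z_2$, and only the term $-2x_1x_2$ of $\Delta^2$ survives on the contour. So we need the average of $z_1z_2$ with the weight $|z_1-z_2|^{\beta-1}\mu_0(z_1)\mu_0(z_2)$. In the variables $z_1\pm z_2$ it is found to be $g^2+1-\beta$. Formula \eqref{linear} gives the same value:
\[
\xi_{[2,2]}\,U_{[2,2]}\{p^*\}=2\beta(\beta+1)\cdot\frac{g^2+1-\beta}{2\beta(1+\beta)} .
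\]

\section{Constructing $W$-operators from spin Calogero Hamiltonians}\label{s4}

We now prove \eqref{A} and \eqref{B}. In case (L) we may assume $\alpha\ge0$, because both sides of each formula in the theorem are holomorphic in $u$ for $\operatorname{Re}u>-1$.

\paragraph{The lowering operator.}
Let $T_i$ be the Dunkl operators of a finite reflection group acting on $v\in\mathbb R^N$ with nonnegative multiplicities $k_\theta$. Let $dm=e^{-|v|^2/2\lambda}\prod_{\theta>0}|(\theta,v)|^{2k_\theta}dv$, where the product is over positive roots. The Macdonald--Dunkl identity \cite{Du91,Ro} states that for polynomials $f,h$
\begin{equation}\label{MD}
\int\bigl(e^{-\frac\lambda2\sum T_i^2}f\bigr)\bigl(e^{-\frac\lambda2\sum T_i^2}h\bigr)\,dm=\bigl(f(\lambda T)h\bigr)(0)\int dm .
\end{equation}
For this form the adjoint of $v_i$ is $\lambda T_i$. Denote by $\sigma_{ij}$ the exchange of $z_i$ and $z_j$, and let
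\[
D_i=\frac{\partial}{\partial z_i}+\kappa\sum_{j\ne i}\frac{1}{z_i-z_j}(1-\sigma_{ij}) .
\]

In case (H) let $W_-=\frac s2\sum_iD_i^2+g\sum_iD_i$ act on each component $F_{\mathbf c}$. Since $\sum D_i=\sum\partial/\partial z_i$, the second term generates a translation. Identity \eqref{MD} with $v_i=z_i-g$ and $\lambda=s$ shows that on each component $\{\,,\}$ is proportional to $(f(sD)h)(0)$. So the adjoint of $z_i$ is $sD_i$, which gives \eqref{A}.

In case (L) put $z_i=v_i^2$ and $\eps_i=\eps(c_i)$, and represent the component $F_{\mathbf c}$ by $v^\eps F_{\mathbf c}(z)$, where $v^\eps=\prod v_i^{\eps_i}$. Each integral on the right of \eqref{form} is then an integral against $dm$ of type $B_N$, with $\lambda=s/2$, multiplicity $\kappa$ on the long roots and $\alpha+\frac12$ on the short ones. Define $W_-=\frac s4\sum_iT_i^2$. It preserves the parity in each variable. It is adjoint to $\sum v_i^2/s=\phi$, which gives \eqref{A}. From the definition of the $T_i$,
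\begin{equation}\label{TB}
T_i\,v^\eps f(z)=
\begin{cases}
2v_i\,v^\eps\,D_if, & \eps_i=0,\\[1mm]
2v_i^{-1}v^\eps\bigl(\alpha+D_iz_i-\kappa\sum_{j\ne i}\eps_j\sigma_{ij}\bigr)f, & \eps_i=1 .
\end{cases}
\end{equation}

In both cases $W_-$ commutes with permutations of the $x_i$ and with $\tau$. At $\kappa=0$ it is the operator of Section \ref{s2}.

For antisymmetric $F$ and $G$, a colour vector contributes to $\{F,G\}$ the same amount as its rearrangement with $c_1\ge\dots\ge c_N$. We call such vectors \emph{sorted}. For them $\eps=(1^n,0^{N-n})$ for some $n$, and we write the contribution as $\frac1{N!}\{F_{\mathbf c},G_{\mathbf c}\}_n$. In case (H) only $n=0$ occurs.

\paragraph{Comparison with the torus.}
Until further notice $\kappa$ is a nonnegative integer. Let
\[
(f,h)_T=\CT\ f(z)\,h(z^{-1})\prod_{i\ne j}(1-z_i/z_j)^\kappa,
\qquad
Y_i=D_iz_i-\kappa\sum_{j<i}\sigma_{ij},
\]
where $\CT$ is the constant term. We use the following standard facts \cite{Op,KS,BF}. The Cherednik operators $Y_i$ commute and are triangular on the monomials $z^\eta$, with diagonal entries
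\begin{equation}\label{y}
y_i(\eta)=\eta_i+1+\kappa\bigl(N-1-\#\{j<i:\eta_j\ge\eta_i\}-\#\{j>i:\eta_j>\eta_i\}\bigr).
\end{equation}
Their joint spectrum is simple. The eigenfunctions $E_\eta=z^\eta+\dots$ are the nonsymmetric Jack polynomials, and they are orthogonal for $(\,,)_T$. They are generated from $E_0=1$ by two moves.
\begin{itemize}
\item If $\eta'$ is obtained by exchanging $\eta_i\ne\eta_{i+1}$, then $\sigma_{i,i+1}E_\eta=dE_\eta+d'E_{\eta'}$ for some constants with $d'\ne0$. The eigenvalues $y_i$ and $y_{i+1}$ are exchanged.
\item If $\eta'=(\eta_2,\dots,\eta_N,\eta_1+1)$, then $E_{\eta'}=z_NE_\eta(z_N,z_1,\dots,z_{N-1})$. The eigenvalues become $(y_2,\dots,y_N,y_1+1)$.
\end{itemize}
We claim that, with $\gamma$ from \eqref{gamma},
\begin{equation}\label{ratio}
\{E_\eta,E_\zeta\}_n=(E_\eta,E_\zeta)_T\prod_{i=1}^N\gamma_{\eps_i}\bigl(y_i(\eta)\bigr).
\end{equation}

Take $n=0$ first. The operator $z_iD_i$ is symmetric for $\{\,,\}_0$. In case (H) this holds because $sD_i$ is adjoint to $z_i$, and in case (L) because $2z_iD_i=v_iT_i$ by \eqref{TB}. The $\sigma_{ij}$ are symmetric too, and hence so is $Y_i=z_iD_i+1+\kappa\sum_{j>i}\sigma_{ij}$. Thus both sides of \eqref{ratio} vanish for $\eta\ne\zeta$.

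For $\eta=\zeta=0$ the claim follows by an affine change of variables from the integrals of Dyson, Selberg and Mehta \cite{FW}. These are $(1,1)_T=\Gamma(1+N\kappa)/\Gamma(1+\kappa)^N$ and
\begin{align*}
\int_{\mathbb R_+^N}|\Delta(z)|^{2\kappa}\prod_i z_i^\alpha e^{-z_i}dz_i&=(1,1)_T\prod_{k=0}^{N-1}\Gamma(1+\kappa k)\,\Gamma(1+\alpha+\kappa k),\\
\int_{\mathbb R^N}|\Delta(z)|^{2\kappa}\prod_i e^{-z_i^2/2}dz_i&=(1,1)_T\prod_{k=0}^{N-1}\sqrt{2\pi}\,\Gamma(1+\kappa k).
\end{align*}

Both forms are permutation invariant, so the first move multiplies both squared norms by $(1-d^2)/d'^2$. Under the second move $E_{\eta'}$ has the same norms as $z_1E_\eta$. The torus norm does not change. In case (H), $\{z_1E_\eta,z_1E_\eta\}_0=sy_1\{E_\eta,E_\eta\}_0$, since $D_1z_1=Y_1$. In case (L) the adjoint of $v_i$ is $\frac s2T_i$, and \eqref{TB} gives
\begin{equation}\label{steps}
\{z_1f,h\}_0=s\{f,D_1h\}_1,\qquad \{f,h\}_n=s\{f,(\alpha+Y_n)h\}_{n-1}.
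\end{equation}
Hence $\{z_1E_\eta,z_1E_\eta\}_0=s^2y_1(y_1+\alpha)\{E_\eta,E_\eta\}_0$. In both cases the factor is $\gamma_0(y_1+1)/\gamma_0(y_1)$, which proves \eqref{ratio} for $n=0$. The second relation in \eqref{steps} extends it to all $n$, because $\gamma_1(y)/\gamma_0(y)=s(y+\alpha)$.

\paragraph{Uglov polynomials as eigenfunctions.}
For $t=q^\beta$ with $\beta$ a positive integer, Macdonald polynomials satisfy \cite[VI.9, Example 1]{Mac}
\begin{multline*}
\frac1{N!}\CT\ M_R(x)M_Q(x^{-1})\prod_{i\ne j}\prod_{l=0}^{\beta-1}\Bigl(1-q^l\frac{x_i}{x_j}\Bigr)\\
=\delta_{RQ}\prod_{k=1}^N\binom{k\beta-1}{\beta-1}_{\!q}\ \prod_{(i,j)\in R}
\frac{1-q^{A+1}t^L}{1-q^At^{L+1}}\cdot\frac{1-q^{j-1}t^{N-i+1}}{1-q^jt^{N-i}} .
\end{multline*}
Put $\beta=s\kappa+1$ and let $q\to\omega$. The weight tends to $\Delta(x)\Delta(x^{-1})\prod_{i\ne j}(1-z_i/z_j)^\kappa$. So the left side tends to $(\Phi_R,\Phi_Q)_T$, where for antisymmetric polynomials we write $(F,G)_T=\frac1{N!}\sum_{\mathbf c}(F_{\mathbf c},G_{\mathbf c})_T$. By the $q$-Lucas theorem, $\binom{n}{s\kappa}_\omega=\binom{\lfloor n/s\rfloor}{\kappa}$. We obtain, as in \cite{Ug},
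\begin{equation}\label{torus}
(\Phi_R,\Phi_Q)_T=\delta_{RQ}\,\|U_R\|^2\prod_{k=0}^{N-1}\frac{\Gamma(b_k+\kappa)}{\Gamma(b_k)\Gamma(1+\kappa)}
\prod_{\substack{(i,j)\in R\\ N+j-i\equiv0}}\frac{\beta(N-i+1)+j-1}{\beta(N-i)+j}.
\end{equation}

Fix a sorted $\mathbf c$. Let $\mathbf k(\eta)$ be the decreasing rearrangement of the numbers $s\eta_i+c_i$, and let $\mathbf k(R)=(R_i+N-i)_{i=1}^N$. We show that
\begin{equation}\label{span}
(\Phi_R)_{\mathbf c}\in\operatorname{span}\{E_\eta:\ \mathbf k(\eta)=\mathbf k(R)\}.
\end{equation}
With $A_{ij}=(z_i-z_j)^{-1}(z_i-z_j\sigma_{ij})$ one has
\[
Y_i=z_i\frac{\partial}{\partial z_i}+1+\kappa\sum_{j>i}A_{ij}+\kappa\sum_{j<i}(1-A_{ji}),
\qquad
A_{ij}\,z_i^mz_j^n=
\begin{cases}
\ \ \sum_{l=0}^{m-n}z_i^{m-l}z_j^{n+l}, & m\ge n,\\[1mm]
-\sum_{l=1}^{n-m-1}z_i^{m+l}z_j^{n-l}, & m<n .
\end{cases}
\]
Only $A_{ij}$ with $i<j$ occur, and for them $c_i\ge c_j$. So in every term the two new exponents of $x$ lie weakly between $sm+c_i$ and $sn+c_j$. Therefore the span of the $z^\eta$ with $\mathbf k(\eta)\le\mathbf k$ in the dominance order is invariant under all $Y_i$, for any $\mathbf k$. Since the spectrum is simple, it coincides with the span of the $E_\eta$ with $\mathbf k(\eta)\le\mathbf k$.

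By triangularity of $U_R$, the component $(\Phi_R)_{\mathbf c}$ lies in this span for $\mathbf k=\mathbf k(R)$. Suppose that $\mathbf k(\eta)<\mathbf k(R)$. The antisymmetrization of $x^{\mathbf c}E_\eta$ is then a combination of $\Phi_P$ with $P<R$, so its torus product with $\Phi_R$ is zero. This product equals $((\Phi_R)_{\mathbf c},E_\eta)_T$. Hence $E_\eta$ does not occur in $(\Phi_R)_{\mathbf c}$, which proves \eqref{span}.

Write $R_i+N-i=sm_i+c_i^R$. If $\mathbf k(\eta)=\mathbf k(R)$, the numbers $s\eta_i+c_i$ are distinct. As $\mathbf c$ is sorted, the two counts in \eqref{y} add up to the number of exponents larger than $s\eta_i+c_i$. So the pairs $(y_i(\eta),c_i)$ are a permutation of the pairs $(m_i+1+\kappa(N-i),c_i^R)$, which depend on $R$ only. Now \eqref{ratio} gives
\begin{equation}\label{compare}
\{\Phi_R,\Phi_Q\}=\gamma_R\,(\Phi_R,\Phi_Q)_T,\qquad
\gamma_R=\prod_{i=1}^N\gamma_{\eps(c_i^R)}\bigl(m_i+1+\kappa(N-i)\bigr).
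\end{equation}

Adding the box $(i,j)$ raises the $i$-th exponent to $k=N+j-i$. The argument $y$ of the $i$-th factor satisfies
\[
y=\lfloor k/s\rfloor+1+\kappa(N-i),\qquad y+\eps=\lfloor(k-a)/s\rfloor+2+\kappa(N-i).
\]
Thus $s^y\Gamma(y)$ changes only if $k\equiv0$, and is then multiplied by $k+s\kappa(N-i)=\beta(N-i)+j$. In case (L), $s^{y+\eps}\Gamma(y+\alpha+\eps)$ changes only if $k\equiv a$, and is then multiplied by $\beta(N-i)+j+u$. The factors of the first kind cancel the denominators of the last product in \eqref{torus}, and what remains is $\xi_R$. The factors independent of $R$ combine into $\cN$. This proves \eqref{B} for integer $\kappa$.

Finally, let $\kappa\ge0$ be real, and divide \eqref{B} by $\{1,1\}_0$. The left side becomes rational in $\kappa$, by \eqref{MD} and the rationality of $U_R$. By the Selberg and Mehta integrals, $\{1,1\}_0$ is given by the product for $\cN$ in \eqref{KN} with $\lfloor k/s\rfloor$ and $\eps$ replaced by zero. So the right side is rational too. The two sides agree at all nonnegative integers, and hence everywhere. The proof of the theorem is complete.

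\paragraph{The $W$-representation.}
Let $\cO U_R=\xi_RU_R$ on symmetric functions of the times $p_k$. Note that $\xi_R=0$ if $R$ has more than $N$ rows. By \eqref{cauchy} and \eqref{linear},
\begin{equation}\label{Z}
Z(p):=\Bigl\langle\exp\sum_k\frac{\beta_kp_k}{k}\sum_ix_i^k\Bigr\rangle=\cO\,e^{\phi}S_\rho .
\end{equation}
Define two Hamiltonians by
\[
\cH\,U_R=\sum_{\substack{(i,j)\in R\\ N+j-i\equiv0}}\bigl(\beta(N-i+1)+j-1\bigr)U_R,\qquad
\cH'U_R=\sum_{\substack{(i,j)\in R\\ N+j-i\equiv a}}\bigl(\beta(N-i)+j+u\bigr)U_R .
\]
They are spin Calogero Hamiltonians. Indeed, realize the times as power sums of $M\equiv N$ variables, with $M$ large, and put $Y_i'=Y_i+\eps_i$. By \eqref{span} and the box counting above, on the sorted components of $\Delta U_R$ they act as
\begin{align*}
\cH&=\tfrac s2\textstyle\sum_iY_i(Y_i-1)+\bigl(\beta(N-M+1)-1\bigr)\sum_iY_i+\text{const},\\
\cH'&=\tfrac s2\textstyle\sum_iY_i'(Y_i'-1)+\bigl(\beta(N-M)+s\alpha\bigr)\sum_iY_i'+\text{const}.
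\end{align*}
Here \eqref{span} extends from integer to real $\kappa$ by rationality. Since $[Y_i,p_s]=z_i$, we get $[[\cH,p_s],p_s]=s\,p_{2s}$.

By \eqref{cauchy}, the product $p_sU_Q$ contains only $U_R$ with $R\supset Q$. By \eqref{span}, all monomials of $\Phi_Q$ have the same multiset of colours, and multiplication by $p_s=\sum z_i$ preserves it. Suppose that $R/Q$ has $n_c$ boxes with $N+j-i\equiv c$. Then the number of exponents of colour $c$ changes by $n_c-n_{c+1}$, with indices modulo $s$. So all $n_c$ are equal, and $R/Q$ has exactly one box of each class.

Consequently a commutator with $\cH$ or $\cH'$ inserts exactly one factor of $\xi_R/\xi_Q$. In case (L) this means $\cO p_s=[\cH,[\cH',p_s]]\,\cO$. In case (H) it means $\cO p_s=W_1\cO$ with $W_1=[\cH,p_s]$. Since $\cO$ commutes with $\cH$, in case (H) we also have $s\,\cO p_{2s}=[[\cH,W_1],W_1]\,\cO$. Substituting this into \eqref{Z} and using $\cO S_\rho=S_\rho$, we arrive at
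\begin{equation}\label{Wrep}
Z=e^{W}S_\rho,\qquad
\text{(L)}\ \ W=\frac1s\,[\cH,[\cH',p_s]],\qquad
\text{(H)}\ \ W=\frac1{2s^2}\,[[\cH,W_1],W_1]+\frac gs\,W_1 .
\end{equation}
For (H) with $s=1$ and $g=0$, the operator $W$ adds two boxes with the coefficients of multiplication by $p_2/2$ times two content factors. This is the rule on which \cite{MO} is based.

\section{Discussion}\label{s5}

We have proved the bilinear formula \eqref{main}, its linear case \eqref{linear} and the $W$-representation \eqref{Wrep} for two families of $\beta$-deformed models of unbounded degree. The role of the contour is now explicit. It selects the involution $\tau$, the second Hamiltonian $\cH'$ and the state $S_\rho$ on which $e^W$ acts. The exotic sectors differ from the ordinary ones only in that this state is not $1$.

The result has definite limits. All eigenvalues lie on the same contour, so the mixed phases of \cite{Pop} are not covered. The polynomial part of the potential has degree at most two in $x^s$, because the proof rests on the Gaussian identity \eqref{MD}. In particular we say nothing about the measure $|\Delta(x)|^{2\beta}$ with a potential of degree three or more, for which the naive Jack formula is known to fail \cite{MM}.

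Two directions seem accessible. One is to replace the Cherednik operators by their difference analogues and look for a $(q,t)$-version of $\tau$ and of \eqref{main}. The other is to write $\cH$ and $\cH'$ directly in the time variables. That would allow a comparison of \eqref{Wrep} with the Virasoro constraints of \cite{KK}.

\begin{thebibliography}{99}\small
\bibitem{summary} A. Mironov, A. Morozov, \emph{Superintegrability summary}, arXiv:2201.12917.
\bibitem{MO} V. Mishnyakov, A. Oreshina, \emph{Superintegrability in $\beta$-deformed Gaussian Hermitian matrix model from $W$-operators}, Eur. Phys. J. C 82 (2022) 548.
\bibitem{WZZZ} R. Wang, C.-H. Zhang, F.-H. Zhang, W.-Z. Zhao, \emph{CFT approach to constraint operators for ($\beta$-deformed) hermitian one-matrix models}, arXiv:2203.14578.
\bibitem{BKS} A. Bawane, P. Karimi, P. Su{\l}kowski, \emph{Proving superintegrability in $\beta$-deformed eigenvalue models}, arXiv:2206.14763.
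\bibitem{Ok} A. Okounkov, \emph{Proof of a conjecture of Goulden and Jackson}, Canad. J. Math. 49 (1997) 883.
\bibitem{ByF} S.-S. Byun, P. J. Forrester, \emph{On the superintegrability of the Gaussian $\beta$ ensemble and its $(q,t)$ generalisation}, arXiv:2505.12927.
\bibitem{CM} L. Cassia, V. Mishnyakov, \emph{Superintegrability of $q,t$-matrix models and quantum toroidal algebra recursions}, arXiv:2510.17360.
\bibitem{LWYZ} F. Liu, R. Wang, J. Yang, W.-Z. Zhao, \emph{Superintegrability for some $(q,t)$-deformed matrix models}, arXiv:2510.18524.
\bibitem{CHPS} C. C\'ordova, B. Heidenreich, A. Popolitov, S. Shakirov, \emph{Orbifolds and exact solutions of strongly-coupled matrix models}, Commun. Math. Phys. 361 (2018) 1235.
\bibitem{BP} S. Barseghyan, A. Popolitov, \emph{The ``Null-A'' superintegrability for monomial matrix models}, arXiv:2204.14074.
\bibitem{Pop} A. Popolitov, \emph{Towards mixed phase correlators in monomial matrix models}, arXiv:2509.21218.
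\bibitem{MM} V. Mishnyakov, I. Myakutin, \emph{Superintegrability of the monomial Uglov matrix model}, arXiv:2403.19538.
\bibitem{CMPT} C.-T. Chan, V. Mishnyakov, A. Popolitov, K. Tsybikov, \emph{On bilinear superintegrability for monomial matrix models in pure phase}, arXiv:2310.02639.
\bibitem{bilinear} A. Mironov, A. Morozov, \emph{Bilinear character correlators in superintegrable theory}, arXiv:2206.02045.
\bibitem{Ug} D. Uglov, \emph{Yangian Gelfand--Zetlin bases, $\mathfrak{gl}_N$-Jack polynomials and computation of dynamical correlation functions in the spin Calogero--Sutherland model}, arXiv:hep-th/9702020.
\bibitem{TU} K. Takemura, D. Uglov, \emph{The orthogonal eigenbasis and norms of eigenvectors in the spin Calogero--Sutherland model}, arXiv:solv-int/9611006.
\bibitem{BF} T. H. Baker, P. J. Forrester, \emph{Nonsymmetric Jack polynomials and integral kernels}, Duke Math. J. 95 (1998) 1.
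\bibitem{Du98} C. F. Dunkl, \emph{Orthogonal polynomials of types $A$ and $B$ and related Calogero models}, arXiv:q-alg/9710015.
\bibitem{Ta} K. Takemura, \emph{The Yangian symmetry in the spin Calogero model and its applications}, arXiv:solv-int/9701015.
\bibitem{WLZZ} R. Wang, F. Liu, C.-H. Zhang, W.-Z. Zhao, \emph{Superintegrability for ($\beta$-deformed) partition function hierarchies with $W$-representations}, arXiv:2206.13038.
\bibitem{KK} O. Khlaif, T. Kimura, \emph{Virasoro constraint for Uglov matrix model}, arXiv:2201.06839.
\bibitem{Kim} T. Kimura, \emph{$\beta$-ensembles for toric orbifold partition function}, arXiv:1109.0004.
\bibitem{IOY} H. Itoyama, T. Oota, R. Yoshioka, \emph{2d-4d connection between $q$-Virasoro/W block at root of unity limit and instanton partition function on ALE space}, arXiv:1308.2068.
\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
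\bibitem{Du91} C. F. Dunkl, \emph{Integral kernels with reflection group invariance}, Canad. J. Math. 43 (1991) 1213.
\bibitem{Ro} M. R\"osler, \emph{Generalized Hermite polynomials and the heat equation for Dunkl operators}, Commun. Math. Phys. 192 (1998) 519.
\bibitem{Op} E. M. Opdam, \emph{Harmonic analysis for certain representations of graded Hecke algebras}, Acta Math. 175 (1995) 75.
\bibitem{KS} F. Knop, S. Sahi, \emph{A recursion and a combinatorial formula for Jack polynomials}, Invent. Math. 128 (1997) 9.
\bibitem{FW} P. J. Forrester, S. O. Warnaar, \emph{The importance of the Selberg integral}, arXiv:0710.3981.
\end{thebibliography}

\end{document}
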